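\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim*}{Claim}
\theoremstyle{remark}
\newtheorem*{definition}{Definition}

\newcommand{\MCG}{\mathrm{MCG}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Isot}{\mathrm{Isot}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Sig}{\Sigma}
\newcommand{\ep}{\epsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}\ }

\title[Mapping class groups of multiply stabilized splittings]
{Presentations of the mapping class groups of multiply stabilized Heegaard splittings}
\author{Claude}
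\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $g\ge 2$ and $k\ge 1$. Take a genus $g$ Heegaard splitting of a closed orientable $3$-manifold with distance at least $2k+4$, and stabilize it $k$ times. We present the isotopy subgroup of the mapping class group of the stabilization in terms of the corresponding groups of the two original handlebodies. If $k<g$, these two groups generate, and every relation follows from relations of length four. If $k\ge g$, one further generator is needed, and the defining relations still have bounded length. The case $k=1$ contains Iguchi's amalgamation theorem.
\end{abstract}

\maketitle

\noindent{\footnotesize\textbf{2020 Mathematics Subject Classification}: 57K30, 57M60.\\
\textbf{Keywords}: 3-manifold, Heegaard splitting, Goeritz group, stabilization.}

\section{Introduction}\label{sec:intro}

For a Heegaard surface $\Sig$ of a compact orientable $3$-manifold $M$, the \emph{mapping class group} $\MCG(M,\Sig)$ consists of the isotopy classes of diffeomorphisms of the pair $(M,\Sig)$. The classes that become trivial in $\MCG(M)$ form the \emph{isotopy subgroup} $\Isot(M,\Sig)$, also known as the Goeritz group. An element of this subgroup is a \emph{flip} if it exchanges the two sides of $\Sig$.

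This paper concerns stabilized splittings. Let $M=V^-\cup_F V^+$ be a Heegaard splitting of genus $g\ge 2$ of a closed orientable $3$-manifold, with Hempel distance $d(F)$. Let $\Sig$ be obtained by stabilizing $F$ exactly $k\ge 1$ times. Pushing $\Sig$ into $V^\pm$ gives a Heegaard surface $\Sig^\pm$ of that handlebody. Hence $G:=\Isot(M,\Sig)$ contains the two subgroups $G^\pm:=\Isot(V^\pm,\Sig^\pm)$.

Suppose that $k=1$ and $d(F)>2g+2$. Johnson \cite{Jo11} showed that $G^-$ and $G^+$ generate $G$, and conjectured that $G$ is their amalgamated product. Iguchi \cite{Ig22} proved the conjecture and deduced that $G$ is finitely presented. Both proofs use the fact that $\Sig$ has only one handle to spare, so that it can be pushed off the spine of one of $V^\pm$. This mechanism is not available for $k\ge 2$. Our main result treats every $k$, under a hypothesis on the distance that does not involve the genus.

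\begin{theorem}\label{thm:main}
Let $g\ge 2$ and $k\ge 1$, and suppose that $d(F)\ge 2k+4$.
\begin{enumerate}
\item If $k<g$, then $G$ is generated by $G^-$ and $G^+$. It is the quotient of $G^-*G^+$ by those relations
\[xy=y'x'\qquad (x,x'\in G^-,\ y,y'\in G^+)\]
that hold in $G$.
\item If $k\ge g$, then $G$ is generated by $G^-$, $G^+$ and one flip $\tau$. It is the quotient of $G^-*G^+*\mathbb{Z}$, where $\tau$ generates $\mathbb{Z}$, by those words that are trivial in $G$ and have at most six letters from $G^-\cup G^+$ and at most two letters $\tau^{\pm1}$.
\end{enumerate}
\end{theorem}

The presentation comes from an action on a graph $\Gamma$, defined in Section~\ref{sub:graph}. A vertex of $\Gamma$ is a copy of $V^-$ or $V^+$ that is cut out by disks from one of the handlebodies bounded by $\Sig$. Roughly speaking, a copy of $V^-$ is adjacent to a copy of $V^+$ when the region between them is a product. The edge has \emph{type~$1$} if the two copies lie on opposite sides of $\Sig$, and \emph{type~$2$} if they lie on the same side. Edges of type~$2$ exist only for $k\ge g$.

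\begin{theorem}\label{thm:graph}
Under the assumptions of Theorem~\ref{thm:main}, the graph $\Gamma$ is connected, and $\pi_1(\Gamma)$ is normally generated by
\begin{enumerate}
\item[(a)] the $4$-cycles whose edges all have type $1$, and
\item[(b)] the cycles of length at most $6$ with exactly two edges of type $2$.
\end{enumerate}
If $k<2g$, it suffices in \textup{(b)} to take the cycles whose two edges of type $2$ lie on the same side of $\Sig$.
\end{theorem}

The proof starts from Johnson's notion of a spanning surface \cite{Jo10} and has two parts. The first shows that any compact family of positions of $\Sig$ can be deformed into spanning positions. It refines the distance estimates of Hartshorn \cite{Har02}, Bachman--Schleimer \cite{BS05}, Scharlemann--Tomova \cite{ST06} and Johnson \cite{Jo10}, and needs no singularity theory for families. The second part assigns vertices of $\Gamma$ to such a family. Like Iguchi's proof, it is modeled on Hatcher's parametrized innermost disk argument \cite{Hat76}. The difference is that we compress the two sides of $\Sig$ separately, keeping them disjoint, and follow each side with Scharlemann's strong Haken theorem \cite{Sc24}. We therefore never have to compare two ways of aligning a Heegaard surface with a disk, a problem studied by Freedman and Scharlemann \cite{FS20}.

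The theorems determine exactly how far the results of Johnson and Iguchi extend.

\begin{corollary}\label{cor:range}
Under the assumptions of Theorem~\ref{thm:main}, the following hold.
\begin{enumerate}
\item The natural map $G^-*_{G^-\cap G^+}G^+\to G$ is surjective if and only if $k<g$, and injective if and only if $k=1$.
\item The quotient of $G$ by the normal closure of $G^-\cup G^+$ is trivial if $k<g$, infinite cyclic if $g\le k<2g$, and of order two if $k\ge 2g$.
\end{enumerate}
\end{corollary}

For $k=1$ our hypothesis is $d(F)\ge 6$, so the corollary contains the amalgamation theorem of \cite{Ig22}. That flips first appear at $k=g$ when the distance is large was discovered by Hass, Thompson and Thurston \cite{HTT09}; see also Johnson \cite{Jo08}. We do not determine the least distance for which Theorem~\ref{thm:main} holds. For $k\ge2$ we also make no claim that the presentation can be made finite.

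Section~\ref{sec:prelim} collects the results that we quote and defines $\Gamma$. Section~\ref{sec:sweep} deals with spanning surfaces, and Section~\ref{sec:proof} proves Theorem~\ref{thm:graph}. Theorem~\ref{thm:main} and Corollary~\ref{cor:range} are deduced in Section~\ref{sec:presentation}.

\section{Preliminaries}\label{sec:prelim}

We work in the smooth category, and isotopies of submanifolds are ambient. A \emph{region} is a compact $3$-dimensional submanifold of $M$. We write $\cD$ for the identity component of $\Diff(M)$, so that $G=\pi_0(\cD\cap\Diff(M,\Sig))$.

\subsection{The distance of a Heegaard splitting}

A \emph{meridian} of $V^\pm$ is an essential simple closed curve in $F$ that bounds a disk in $V^\pm$. Two essential simple closed curves are \emph{compatible} if they can be isotoped to be disjoint. The \emph{distance} $d(F)$ is the least $n$ for which there are curves $c_0,\dots,c_n$, with consecutive ones compatible, such that $c_0$ is a meridian of $V^-$ and $c_n$ is a meridian of $V^+$.

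If $d(F)\ge3$, then $M$ is hyperbolic, by Hempel \cite{He01} and geometrization. The first assertion below is then Gabai's theorem \cite{Ga01}. The second is due to Johnson \cite{Jo10m}; see \cite[Theorem~1 and Corollary~2]{JM13}.

\begin{theorem}\label{thm:rigid}
If $d(F)\ge 4$, then $\cD$ is contractible and $\Isot(M,F)$ is trivial.
\end{theorem}

\subsection{Heegaard bodies and cores}

A \emph{Heegaard body} of a region $Y$ is a union $H$ of handlebodies, one in the interior of each component of $Y$, such that $Y$ is obtained from $H$ by attaching a collar, $2$-handles and $3$-handles. Spheres are allowed in $\partial Y$.

A \emph{core} of a disjoint union $H$ of handlebodies is a regular neighborhood $C\subset \Int H$ of a nonempty subgraph of a spine of $H$. Equivalently, $H$ is obtained from $C$ by adding a collar, $0$-handles and $1$-handles. A core of a core is a core. Cutting $H$ along disjoint disks and shrinking the result also gives a core.

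\begin{theorem}[Scharlemann--Thompson \cite{ST93}]\label{thm:standard}
Every Heegaard surface of a handlebody is isotopic to a boundary-parallel surface, stabilized zero or more times. Every Heegaard surface of $F\times[-1,1]$ is obtained in the same way either from a level surface \textup{(}type $1$\textup{)} or from two level surfaces joined by a vertical tube \textup{(}type $2$\textup{)}. In particular, these surfaces are determined up to isotopy by their genus and type.
\end{theorem}

The next result strengthens the lemma of Haken and Casson--Gordon \cite{CG87}.

\begin{theorem}[Scharlemann {\cite[Theorem~1.3]{Sc24}}]\label{thm:haken}
Let $H$ be a Heegaard body of $Y$, and let $\Delta\subset Y$ be a properly embedded disk. After an isotopy of $H$ in $\Int Y$, either $\Delta\cap H$ is empty, or it is a single disk and $\Delta\setminus\Int H$ is a vertical annulus in the compression body $Y\setminus\Int H$.
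\end{theorem}

\subsection{The graph of cores}\label{sub:graph}

From now on we assume that $d(F)\ge 2k+4$.

Choose spines $K^\pm$ of $V^\pm$ that are bouquets of circles whose edge directions at the vertex span the tangent space of $M$. Then \emph{no smooth surface contains $K^-$ or $K^+$}. Identify $M\setminus(K^-\cup K^+)$ with $F\times(-1,1)$ in the usual way, and let $f\colon M\to[-1,1]$ be the resulting \emph{sweep-out}, with $f^{-1}(\pm1)=K^\pm$. Its \emph{levels} $F_s=f^{-1}(s)$, for $|s|<1$, are all identified with $F$. The levels close to $K^\pm$ contain small meridians linking the edges of $K^\pm$.

Put $N^\pm=\{\pm f\ge 1/2\}$. We take $\Sig$ to be a stabilization of $F_0$ in the complement of $N^-\cup N^+$, and we write $M=A\cup_\Sig B$ with $N^-\subset A$ and $N^+\subset B$. Identifying $V^\pm$ with $M\setminus\Int N^\mp$, we regard $G^\pm$ as the subgroup of $G$ realized by isotopies that fix $N^\mp$ pointwise. A pair $(C^-,C^+)$ of disjoint handlebodies is \emph{standard} if it is isotopic to $(N^-,N^+)$.

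\begin{definition}
A \emph{vertex of sign} $\ep\in\{-,+\}$ of $\Gamma$ is an isotopy class in $M\setminus\Sig$ of cores of $A$ or $B$ that are isotopic in $M$ to $N^\ep$. Two vertices of opposite signs span an \emph{edge} if they have representatives that form a standard pair and have $\Sig$ as a Heegaard surface of their complement.
\end{definition}

If the two cores lie on opposite sides of $\Sig$, the last condition is automatic and the edge has type~$1$. If they lie on the same side, the condition says that their union is a core, and the edge has type~$2$.

A vertex is \emph{direct} if it has sign $-$ and lies in $A$, or has sign $+$ and lies in $B$. Otherwise it is \emph{reversed}. An edge has type~$2$ exactly when it joins a direct vertex to a reversed one. Let $v^\pm$ be the vertex represented by $N^\pm$.

We record a consequence of Theorem~\ref{thm:rigid}. Suppose that $\psi\in\cD$ preserves a regular neighborhood $N$ of $K^\ep$. Since $\Isot(M,F)$ is trivial, $\psi$ is isotopic to the identity through maps preserving $N$. By isotopy extension:
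\begin{itemize}
\item[$(*)$] After an isotopy that preserves $N$ and is supported arbitrarily near $N$, the map $\psi$ is isotopic to the identity relative to $N$.
\end{itemize}

\begin{lemma}\label{lem:action}
The group $G$ acts transitively on the vertices of each sign and on the edges of each type. The stabilizer of $v^\pm$ is $G^\mp$. Edges of type $2$ exist if and only if $k\ge g$, and then $v^-$ and $\tau v^+$ span such an edge for some flip $\tau\in G$.
\end{lemma}

\begin{proof}
If $C$ represents a vertex of sign $\ep$, choose $\phi\in\cD$ with $\phi(C)=N^\ep$. Then $\phi(\Sig)$ and $\Sig$ are Heegaard surfaces of the same genus in the handlebody $M\setminus\Int N^\ep$. By Theorem~\ref{thm:standard} we can arrange that $\phi(\Sig)=\Sig$. The same argument in $F\times[-1/2,1/2]$ applies to edges. The statement on stabilizers follows from $(*)$.

A Heegaard surface of type~$2$ and genus $g+k$ in $F\times[-1/2,1/2]$ exists exactly when $k\ge g$. It is also a Heegaard surface of $M\setminus\Int N^-$, so some $\phi\in\cD$ fixing $N^-$ carries it to $\Sig$. The pair $(N^-,\phi(N^+))$ gives an edge of type~$2$ at $v^-$. Its other end is $\tau v^+$ for some $\tau\in G$. This end lies in $A$, so $\tau$ is a flip.
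\end{proof}

\section{Sweep-outs and spanning surfaces}\label{sec:sweep}

The following notions are those of \cite{Jo10}, stated without transversality.

\begin{definition}
A level $F_s$ is \emph{mostly in} a region $Y$ if $F_s\setminus\Int Y$ lies in the interior of a disk in $F_s$. It is \emph{mostly outside} $Y$ if $F_s\cap Y$ lies in the interior of such a disk. A closed connected separating surface is \emph{spanning} if some level is mostly in one of its sides and some level is mostly in the other.
\end{definition}

These conditions persist under small changes of $s$ and small isotopies of $Y$. A level transverse to $\partial Y$ is mostly in or mostly outside $Y$ exactly when all circles of $F_s\cap\partial Y$ are inessential in $F_s$.

\subsection{Limits of spanning surfaces}

\begin{proposition}\label{prop:limit}
Let $S\subset M$ be a closed connected separating surface of genus $g+k$ that is a $C^\infty$-limit of spanning surfaces. Then some level is mostly in one of the sides of $S$.
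\end{proposition}

We first set up some terminology. Let $T=\partial Y$ be a closed surface with a chosen side $Y$. A tangency of $T$ with a level is \emph{rising} if $Y$ lies above it, and \emph{falling} otherwise. Suppose that $f|_T$ is Morse with distinct critical values over some interval. A \emph{state} is a component of the set of regular values there, and we represent it by any of its members $s$. As $s$ increases, a rising critical point attaches a handle to $Y\cap F_s$, and a falling one attaches a handle to the complement. A state is \emph{empty} or \emph{full} if $F_s$ is mostly outside $Y$ or mostly in $Y$, respectively.

Give $F$ a hyperbolic metric. The \emph{curves} of a state are the geodesics isotopic to the circles of $T\cap F_s$ that are essential in $F_s$. The curves of two consecutive states are compatible. Erasing the inessential circles turns $Y\cap F_s$ into a subsurface $Y_s$ with essential boundary, and we put $\mu(s)=-\chi(Y_s)$. Thus $\mu=0$ on empty states and $\mu=2g-2$ on full states.

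A saddle is \emph{essential} if its three circles are essential in $F$. An essential saddle adds a pair of pants to $Y_s$ or removes one, according as it is rising or falling. Any other critical point changes $Y_s$ by an isotopy, or by creating or erasing two parallel boundary circles. It therefore changes neither $\mu$ nor the closed subset of $F$ covered by the geodesic representatives of the nonannular components of $Y_s$. Consequently:
\begin{itemize}
\item[$(**)$] If consecutive essential saddles are all rising or all falling, then their geodesic pairs of pants have disjoint interiors.
\end{itemize}

\begin{proof}[Proof of Proposition~\ref{prop:limit}]
Suppose that no level is mostly in a side of $S$. We show that $d(F)\le 2k+3$. Choose a side of $S$; nearby surfaces inherit this choice.

\step{Step 1: A nearby spanning surface.}
Since $S$ contains neither $K^-$ nor $K^+$, there is $c\in(0,1)$ such that $F_{\pm c}$ is transverse to $S$ and contains a meridian of $V^\pm$ disjoint from $S$.

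Call an interval $I$ \emph{short} for a surface $T$ if there are a level-preserving identification $f^{-1}(I)=F\times I$ and disjoint compact sets $Z_1,Z_2\subset F$ such that
\begin{itemize}
\item $T$ is vertical outside $(Z_1\cup Z_2)\times I$, and
\item the rising tangencies lie over $Z_1$ and the falling ones over $Z_2$.
\end{itemize}

\begin{claim*}
Every $s\in[-c,c]$ lies in the interior of an interval that is short for all $T$ sufficiently close to $S$.
\end{claim*}

Indeed, the rising and the falling tangencies of $S$ with $F_s$ form two disjoint compact sets. Take open neighborhoods $O_1,O_2\subset F$ of them with disjoint closures. If $I$ is small and $T$ is close to $S$, the rising tangencies of $T$ in $F\times I$ lie over $O_1$ and the falling ones over $O_2$. Outside $(O_1\cup O_2)\times I$, the angle between $T$ and the levels is bounded below, uniformly in $I$ and $T$. So there is a uniformly bounded vector field $\xi$ on $F\times I$ that has $df(\xi)=1$ and is tangent to $T$ outside $(O_1\cup O_2)\times I$. For small $I$, no flow line meets both $\Cl(O_1)\times I$ and $\Cl(O_2)\times I$. The flow of $\xi$ gives the required identification, which proves the claim.

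Divide $[-c,c]$ into finitely many intervals as in the claim, using levels transverse to $S$. Choose a spanning surface $T$ close to $S$. Then each of these intervals is short for $T$, each dividing level meets $T$ in an essential circle, and $T$ misses the two meridians chosen above. After a perturbation, $f|_T$ is Morse with distinct critical values over a compact interval that contains $[-c,c]$, an empty state and a full state. Call a state \emph{inner} if it meets $[-c,c]$.

\step{Step 2: Removing the empty and full inner states.}
Consider two consecutive critical points in one short interval, one rising and one falling. Reparametrize the vertical arcs over $Z_1$, tapering off to the identity over a neighborhood disjoint from $Z_2$. In this way we can exchange the two critical values by an isotopy of $T$ that creates no critical points, keeps the interval short, and changes only the state between the two points. We call this a \emph{swap}.

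Suppose that some inner state is empty. One can pass from a nonempty state to an empty one only through a falling point, and back only through a rising point. The dividing levels are not empty. So, inside one short interval, some empty state is preceded by a falling point and followed by a rising point. Swap these two points. The two neighboring states have $\mu=0$, because no essential saddle is adjacent to an empty state. Hence the new state has $\mu\le1$ and is not full. Each such swap moves a rising point below a falling one, so after finitely many swaps no inner state is empty.

Now remove the full inner states by the symmetric procedure. It creates no empty states, and it changes no state with $\mu\le 1$. Afterwards every inner state has a curve.

\step{Step 3: Choosing the range of levels.}
Let $s_0$ be the last inner state whose curves are all compatible with one meridian of $V^-$. Let $s_n$ be the first later inner state with the same property for $V^+$. These exist, because the first inner state has the property for $V^-$, the last has it for $V^+$, and no inner state has both. Let $s_0<s_1<\dots<s_n$ be the consecutive states between them. No curve of $s_0$ is a meridian of $V^-$, since otherwise $s_1$ would have the property for $V^-$. Likewise no curve of $s_n$ is a meridian of $V^+$.

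Consider the last swap that removed an empty state. If the state it changed is among $s_0,\dots,s_n$, then so is one of its neighbors, and this neighbor has $\mu=0$. If not, undo that swap. This restores an empty state outside the range $s_0,\dots,s_n$ and leaves the range unchanged. If no such swap was made, there already is an empty state outside the range. Treat the full states in the same way. The two swaps in question have no critical point in common, so they can be undone independently.

We conclude that there is a list $L$ of consecutive states, containing $s_0,\dots,s_n$, such that
\begin{itemize}
\item $\mu$ takes both values $0$ and $2g-2$ on $L$;
\item the first state of $L$ is $s_0$ or has no curves, and the last is $s_n$ or has no curves.
\end{itemize}

\step{Step 4: Counting saddles.}
Fix one level in each state of $L$. Cut $T$ along all circles in these levels that are inessential in $F$, cap off with disks, and discard spheres. Call the resulting abstract surface $T^*$, and let $m$ be the number of its components. Then $-\chi(T^*)\le 2(g+k)-2m$.

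The essential circles cut the capped surface into pieces. Each piece maps into the product between two consecutive levels, or into one of the two handlebodies at the ends. No piece is a disk, since its boundary would be trivial in $F$, or a meridian of $V^-$ in the first level, or a meridian of $V^+$ in the last. In particular no essential circle was discarded. Each essential saddle between the ends of $L$ gives a pair of pants. So the number $\nu$ of these saddles is at most $2(g+k)-2m$.

A \emph{run} is a maximal sequence of consecutive essential saddles that are all rising or all falling. Between a state with $\mu=0$ and a state with $\mu=2g-2$ there are $2g-2+2j$ essential saddles for some $j\ge0$, and exactly $j$ of them are of the less frequent kind. They form at most $2j+1$ runs. Every other essential saddle adds at most one run. Hence the number $r$ of runs between $s_0$ and $s_n$ satisfies
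\begin{equation}\label{eq:runs}
r\le \nu-2g+3\le 2k+3-2m.
\end{equation}

\step{Step 5: A path of curves.}
Let $\Pi_0$ be the part of $T^*$ below $s_0$. Let $\Pi_1,\dots,\Pi_p$ be the pairs of pants between $s_0$ and $s_n$, in order, and let $\Pi_{p+1}$ be the part above $s_n$. Call these the \emph{nodes}. All other pieces are annuli. Together with the essential circles at $s_0,\dots,s_n$, they form \emph{strips}. A strip is either a torus or an annulus, possibly reduced to one circle, with both ends on nodes. A strip determines one curve, and the states that it meets are consecutive.

For $0\le q\le p$, the $q$-th \emph{gap} consists of the states between $\Pi_q$ and $\Pi_{q+1}$. It is \emph{bridged} if some strip joins a node of index at most $q$ to a node of index greater than $q$. If there are $u$ unbridged gaps and $z$ torus strips, then
\begin{equation}\label{eq:components}
m\ge 1+u+z .
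\end{equation}

For each gap we choose two strips $\sigma_q^-$ and $\sigma_q^+$. The first will have an end on a node of index at most $q$ and meet the first state of the gap. The second will have an end on a node of index greater than $q$ and meet the last state of the gap. If the gap is bridged, take both to be a bridging strip.

Suppose that the gap is unbridged. Any two consecutive states in it meet a common strip, since both have curves and only one critical point lies between them. Its first state meets a strip ending on $\Pi_q$, and its last state meets a strip ending on $\Pi_{q+1}$. So we can choose $\sigma_q^-$ and $\sigma_q^+$ to be the ends of a chain of strips in which consecutive strips meet a common state and all intermediate strips are tori.

Break the sequence $\Pi_1,\dots,\Pi_p$ at the ends of the runs and at the unbridged gaps. This gives at most $r+u$ segments. Let $\Pi_{q+1},\dots,\Pi_{q'}$ be one of them. We claim that the curves of $\sigma_q^+$ and $\sigma_{q'}^-$ are compatible. The first strip has an end on some $\Pi_i$ with $i>q$, and the second has an end on some $\Pi_j$ with $j\le q'$. If $j<i$, the two strips meet a common state. If $i\le j$, then $\Pi_i$ and $\Pi_j$ both belong to the segment, and $(**)$ applies.

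We thus obtain a sequence of successively compatible curves from a meridian of $V^-$ to a meridian of $V^+$. It uses one step at each end, one for each segment, one for each unbridged gap, and one for each torus visited. By deleting loops we may assume that no torus is visited twice. Therefore, by \eqref{eq:components} and \eqref{eq:runs},
\[d(F)\le 2+(r+u)+u+z\le 2+r+2(m-1)\le 2k+3 .\qedhere\]
\end{proof}

\subsection{The space of spanning positions}

Let $\cS\subset\cD$ be the open set of those $\phi$ for which $\phi(\Sig)$ is spanning. Let $h\colon M\to[-1,1]$ be any sweep-out for $\Sig$, with $A=\{h\le0\}$. Choose a path $\rho_t\in\cD$, for $|t|<1$, such that $\rho_0=\id$, $\rho_t(A)=\{h\le t\}$, and each $\rho_t$ fixes the spines $h^{-1}(\pm1)$ pointwise.

\begin{lemma}\label{lem:push}
Let $x\mapsto\phi_x$ be a continuous map from a compact metric space $X$ to $\cD$, and suppose that it sends a closed subset $X_0$ into $\cS$. Then there is a continuous function $t\colon X\to(-1,1)$, vanishing on $X_0$, such that $\phi_x\rho_{t(x)}\in\cS$ for all $x$. In particular, $\cS$ is path connected and simply connected.
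\end{lemma}

\begin{proof}
For $\phi\in\cD$, put
\begin{align*}
t_-(\phi)&=\inf\{t\mid\text{some level is mostly in }\phi\rho_t(A)\},\\
t_+(\phi)&=\sup\{t\mid\text{some level is mostly in }\phi\rho_t(B)\}.
\end{align*}
By Sard's theorem some level meets the graph $\phi(h^{-1}(\pm1))$ in a finite set. Hence $t_-<1$ and $t_+>-1$. Both functions are continuous, since they change by at most $\|h\phi^{-1}-h\psi^{-1}\|_\infty$ when $\phi$ is replaced by $\psi$. By openness and monotonicity, $\phi\rho_t\in\cS$ if and only if $t_-(\phi)<t<t_+(\phi)$.

We have $t_-(\id)<t_+(\id)$. Suppose that this inequality fails somewhere in $\cD$, and let $\phi$ be the first point where it fails on a path from the identity. Then $t_-(\phi)=t_+(\phi)=t$ for some $t\in(-1,1)$. The surface $\phi\rho_t(\Sig)$ is a limit of spanning surfaces, but no level is mostly in either of its sides. This contradicts Proposition~\ref{prop:limit}.

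Thus $t_-<t_+$ on all of $\cD$, and a partition of unity gives the function $t(x)$. The last assertion follows because $\cD$ is contractible.
\end{proof}

For a vertex $u$ of sign $\ep$, let $E(u)\subset\cS$ be the open set of those $\phi\in\cS$ for which $\phi^{-1}(K^\ep)$ misses $\Sig$ and has a small regular neighborhood representing $u$.

\begin{lemma}\label{lem:E}
Each $E(u)$ is nonempty and path connected. If $u$ and $u'$ are adjacent, then $E(u)\cap E(u')\ne\emptyset$.
\end{lemma}

\begin{proof}
Given an edge, choose $\phi\in\cD$ that takes its two cores to $(N^-,N^+)$ and takes $\Sig$ to one of the model surfaces of Theorem~\ref{thm:standard}, stabilized in small balls. These models are spanning. This proves the last assertion. It also shows that $E(u)$ is nonempty, since every vertex has a neighbor by Lemma~\ref{lem:action}.

Let $\phi,\psi\in E(u)$, and let $N$ be a small regular neighborhood of $K^\ep$. Precomposing $\psi$ with an isotopy supported in $M\setminus\Sig$ keeps it in $E(u)$. So we may assume that $\psi^{-1}(N)=\phi^{-1}(N)$. By $(*)$ we may assume further that $\phi$ and $\psi$ are joined by a path $\phi_x$ in $\cD$ that is constant on $\phi^{-1}(N)$. Since $\phi^{-1}(N)$ is a core, there is a sweep-out $h$ for $\Sig$ whose spines contain $\phi^{-1}(K^\ep)$. Lemma~\ref{lem:push}, applied with this $h$, gives a path $\phi_x\rho_{t(x)}$ from $\phi$ to $\psi$ in $E(u)$.
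\end{proof}

\section{Proof of Theorem~\ref{thm:graph}}\label{sec:proof}

\subsection{Choosing cores simultaneously}

Let $\cR$ be a finite indexed family of handlebodies in $M$, which may intersect one another. Let $\Lambda$ be a finite set of levels. For $R,Q\in\cR$, write $R\prec Q$ if there are levels $F_s,F_t$ in $\Lambda$, with $s<t$, such that $F_s$ is mostly in $R$, $F_t$ is mostly in $Q$, and one of the following holds:
\begin{enumerate}
\item[(i)] $R\cap Q=\emptyset$;
\item[(ii)] $R=Q$, and some level of $\Lambda$ between $F_s$ and $F_t$ is mostly outside $R$.
\end{enumerate}

\begin{proposition}\label{prop:cores}
One can choose cores $C^-(R)$ and $C^+(R)$ of the members $R$ of $\cR$ so that $(C^-(R),C^+(Q))$ is a standard pair whenever $R\prec Q$. In case \textup{(ii)}, the union $C^-(R)\cup C^+(R)$ is a core of $R$.
\end{proposition}

The point is that $C^-(R)$ does not depend on $Q$. The proof uses three \emph{moves} on a region $Y$:
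\begin{enumerate}
\item[(M1)] attach a $2$-handle or a $3$-handle lying outside $Y$;
\item[(M2)] cut $Y$ along a properly embedded disk;
\item[(M3)] discard some components of $Y$.
\end{enumerate}

\begin{lemma}\label{lem:follow}
Let $Y'$ be obtained from $Y$ by a move, and let $H$ be a Heegaard body of $Y$. Then $Y'$ has a Heegaard body $H'\subset\Int Y$ that is carried onto a core of $H$ by an isotopy supported in $\Int Y$.
\end{lemma}

\begin{proof}
For (M1) and (M3), take $H\cap Y'$ and shrink it slightly. For (M2), apply Theorem~\ref{thm:haken} to the cutting disk $\Delta$. If $\Delta$ meets $H$ in a disk, let $H'$ be $H$ cut along that disk and shrunk. Since the annulus $\Delta\setminus\Int H$ is vertical, $H'$ is a Heegaard body of $Y'$. If $\Delta$ misses $H$, it cuts a possibly punctured ball off the compression body. In this case let $H'$ consist of a shrunken copy of $H$ and a small ball in the piece cut off.
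\end{proof}

\begin{lemma}\label{lem:surgery}
Let $\Theta$ be a level or an embedded disk, transverse to the boundaries of finitely many regions. Then all circles of intersection that are inessential in $\Theta$ can be removed by moves supported near the disks they bound in $\Theta$. Two regions that are disjoint at the start remain disjoint after every move.
\end{lemma}

\begin{proof}
Among the disks in $\Theta$ bounded by these circles, choose $\delta$ minimal under inclusion. Say $\partial\delta\subset\partial Y$. If $Y'$ is disjoint from $Y$, then $\partial Y'$ misses $\partial\delta$. So $\partial Y'$ can meet $\delta$ only in circles, and by minimality it does not meet $\delta$ at all. Hence $Y'\cap\delta=\emptyset$. Now cut $Y$ along $\delta$, or attach a thin $2$-handle along $\delta$, according as $\delta$ lies inside or outside $Y$. This removes one circle and adds none. Repeat.
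\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cores}]
Moving the levels of $\Lambda$ slightly, we may assume that they are transverse to every $\partial R$.

\step{Step 1: Surgery along the levels.}
Apply Lemma~\ref{lem:surgery} to the family $\cR$ and to each level of $\Lambda$ in turn. A level that was mostly in $R$ now lies in the interior of the modified region. A level that was mostly outside $R$ is now disjoint from it.

If $R\prec Q$ for some $Q$, let $F_{s(R)}$ be the lowest level of $\Lambda$ that was mostly in $R$. Let $Y^-(R)$ be the component of the modified region that contains it. Symmetrically, if $R\prec Q$ for some $R$, let $F_{t(Q)}$ be the highest level of $\Lambda$ that was mostly in $Q$, and let $Y^+(Q)$ be the component containing it. When $R\prec Q$, we call $Y^-(R)$ and $Y^+(Q)$ \emph{partners}.

Partners are disjoint: in case (i) by Lemma~\ref{lem:surgery}, and in case (ii) because the intermediate level separates them. They are connected and $s(R)<t(Q)$. So $Y^-(R)$ lies below $F_{t(Q)}$, and $Y^+(Q)$ lies above $F_{s(R)}$. We now apply further moves to these regions, keeping their names and keeping partners disjoint.

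\step{Step 2: Absorbing the spines.}
The handlebody $\{f\le s(R)\}$ meets no partner of $Y^-(R)$. Every closed surface of positive genus in a handlebody is compressible. So moves inside this handlebody turn all components of $\partial Y^-(R)$ lying in it into spheres. Discard the components of the region that do not contain $F_{s(R)}$. Each remaining sphere in the handlebody bounds a ball outside the region, and we attach these balls. Now $Y^-(R)$ contains $\{f\le s(R)\}$. Treat each $Y^+(Q)$ symmetrically.

Every region $Y^\ep$ now contains $K^\ep$ in its interior and misses the other spine. Thus all the boundaries lie in $F\times(-1,1)$.

\step{Step 3: Surgery in the product.}
Suppose that the boundary of some region has a compressing disk in $F\times(-1,1)$. Enlarge it slightly to a disk $\Theta$ transverse to all the boundaries, and apply Lemma~\ref{lem:surgery} to all the regions. This decreases the sum of the squares of the genera of all boundary components. After finitely many repetitions, every boundary component is a sphere or is incompressible in $F\times(-1,1)$.

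In every region $Y^\ep$, keep only the component containing $K^\ep$. Each remaining boundary sphere bounds a ball in $F\times(-1,1)$ that lies outside the region. The ball misses all partners, because they are connected and contain the other spine. Attach these balls. Disjoint closed incompressible surfaces in $F\times(-1,1)$ are simultaneously isotopic to levels \cite{Wa68}. Hence each $Y^\ep$ is now a regular neighborhood of $K^\ep$, and any two partners form a standard pair.

\step{Step 4: Going back.}
Start with a shrunken copy of each $R$ as its Heegaard body, and use Lemma~\ref{lem:follow} to follow all the moves. During Step~1 we make a single choice for each $R$, common to both signs.

By Theorem~\ref{thm:standard}, the Heegaard body of a final region $Y^\ep(R)$ has a core whose complement in $Y^\ep(R)$ is a collar. These cores form a standard pair for any two partners. Now go through the moves in reverse order, applying the isotopies of Lemma~\ref{lem:follow}. They carry the chosen core of $Y^\ep(R)$ to a core $C^\ep(R)$ of $R$. Cores that have not been defined in this way play no role and are chosen arbitrarily.

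Let $R\prec Q$. Each isotopy that moves one of the two cores is supported in a region that is disjoint, at that moment, from the region containing the other. The only exception is Step~1 in case (ii), where the same isotopy moves both cores. So the pair remains standard throughout. In case (ii), at the end of Step~1 the two cores lie in different components of one Heegaard body. Their union is a core of that body, and it is therefore carried to a core of $R$.
\end{proof}

\subsection{Paths and loops in $\Gamma$}

A \emph{window} of $\phi\in\cS$ is a pair $(a,b)$ such that $F_a$ is mostly in $\phi(A)$ and $F_b$ is mostly in $\phi(B)$. It is \emph{direct} if $a<b$, and \emph{reversed} if $a>b$. If $\phi\in E(u)$, then $\phi$ has a window of the same direction as $u$: take one of the two levels very close to the spine that represents $u$.

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
We prove the two assertions together, using a map $x\mapsto\phi_x$ from an interval or a disk $X$ to $\cS$.
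\begin{itemize}
\item Given two vertices $u,u'$, let $X=[0,1]$, and choose the map with $\phi_0\in E(u)$ and $\phi_1\in E(u')$. Label the endpoints $u$ and $u'$.
\item Given a closed edge path $u_1,\dots,u_n$, let $X=D^2$, and divide $\partial X$ into $n$ consecutive arcs. Choose the map so that the $j$-th arc goes into $E(u_j)$, and label this arc $u_j$.
\end{itemize}
Such maps exist by Lemmas~\ref{lem:push} and \ref{lem:E}.

Let $A^\circ$ and $B^\circ$ be obtained from $A$ and $B$ by removing thin collars, and put $A_x=\phi_x(A^\circ)$ and $B_x=\phi_x(B^\circ)$. Take a fine triangulation of $X$ in which $\partial X$ is a full subcomplex and the ends of the arcs are vertices. Each vertex $x\in\partial X$ gets the label $u_x$ of an arc containing it, so that the labels trace out the given path with repetitions. By openness and compactness, we can choose the collars, the triangulation and a window $(a_x,b_x)$ at each vertex $x$ so that the following hold.
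\begin{enumerate}
\item For every $y$ in the closed star of $x$, the level $F_{a_x}$ is mostly in $A_y$ and the level $F_{b_x}$ is mostly in $B_y$.
\item If $x\in\partial X$, then its window has the direction of $u_x$, and $\phi_y\in E(u_x)$ for every $y$ in the closed star of $x$.
\item $A_y\cap B_z=\emptyset$ whenever the points $y$ and $z$ lie in a common simplex.
\end{enumerate}

Choose neighborhoods $N_0^\pm=\{\pm f\ge c\}$ that miss all the window levels. Take them so thin that $N_0^\ep$ misses $\phi_y(\Sig)$ whenever $y$ is a vertex in the closed star of a boundary vertex whose label has sign $\ep$. Let $\cR$ consist of $N_0^-$, $N_0^+$, and the handlebodies $A_x$, $B_x$ for all vertices $x$. Let $\Lambda$ consist of the window levels and one level inside each of $N_0^\pm$. Apply Proposition~\ref{prop:cores}. Whenever the core $C^\pm(A_x)$ occurs in one of the resulting standard pairs, $\phi_x^{-1}(C^\pm(A_x))$ represents a vertex $\alpha_x^\pm$ of sign $\pm$. Define $\beta_x^\pm$ from $B_x$ in the same way.

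We associate a subgraph $\Gamma_\sigma\subset\Gamma$ with each simplex $\sigma$. Below, $x$ and $y$ denote vertices of $\sigma$.

Suppose that some vertex of $\sigma$ has a direct window. Then $A_x\prec B_y$ for all $x$ and $y$, so $(C^-(A_x),C^+(B_y))$ is standard. Let $z$ move from $y$ to $x$ within $\sigma$. By (3), the handlebody $\phi_z\phi_y^{-1}(C^+(B_y))$ stays disjoint from $A_x$. Applying $\phi_x^{-1}$ at the end, we see that $\alpha_x^-$ and $\beta_y^+$ are adjacent.

If moreover $x\in\partial X$ has a direct label of sign $-$, then $N_0^-\prec B_y$. A core of genus $g$ of $N_0^-$ is parallel to $N_0^-$, so $(N_0^-,C^+(B_y))$ is standard. Applying $\phi_y^{-1}$ shows that $u_x$ is adjacent to $\beta_y^+$. In the same way, a direct label of sign $+$ is adjacent to every $\alpha_y^-$. Two distinct labels in $\sigma$ are consecutive in the given path, and hence adjacent.

Thus the vertices $\alpha_x^-$ and $\beta_x^+$, together with the direct labels in $\sigma$, span a complete bipartite graph with edges of type~$1$. We call it the \emph{direct part} of $\Gamma_\sigma$. If some vertex of $\sigma$ has a reversed window, then the vertices $\beta_x^-$ and $\alpha_x^+$ and the reversed labels in $\sigma$ similarly span the \emph{reversed part}.

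Suppose that both parts are present. Then, among the window levels of $\sigma$, some $b$ lies between two $a$'s, or some $a$ lies between two $b$'s. In the first case $A_x\prec A_x$ for all $x$, and we add the edges $\alpha_x^-\alpha_x^+$ of type~$2$ to $\Gamma_\sigma$. In the second case we add the edges $\beta_x^-\beta_x^+$. If both cases occur, we add both sets of edges. Finally, if $\sigma$ contains two distinct labels, we add the edge between them. This completes the definition of $\Gamma_\sigma$.

Each $\Gamma_\sigma$ is connected, and $\Gamma_{\sigma'}\subset\Gamma_\sigma$ for every face $\sigma'$ of $\sigma$. The fundamental group of a complete bipartite graph is normally generated by $4$-cycles, and any two of its vertices are at distance at most $2$. Therefore $\pi_1(\Gamma_\sigma)$ is normally generated by cycles of the kinds (a) and (b) in the theorem.

Now map the $1$-skeleton of $X$ to $\Gamma$. Send each vertex $x$ into $\Gamma_x$, and to $u_x$ if $x\in\partial X$. Send each edge $e$ to a path in $\Gamma_e$, using the given path on $\partial X$. For $X=[0,1]$ this joins $u$ to $u'$, so $\Gamma$ is connected. For $X=D^2$, the boundary of each triangle $\sigma$ goes into $\Gamma_\sigma$. Hence the given closed path is a product of conjugates of cycles of the kinds (a) and (b).

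It remains to consider $k<2g$. Suppose that $\Gamma_\sigma$ has an edge of type~$2$ in $A$, and let $x\in\sigma$. Then there are three levels that are, in order, mostly in $\phi_x(A)$, $\phi_x(B)$ and $\phi_x(A)$. For an edge between labels, this holds because $K^-\cup K^+\subset\phi_x(\Int A)$. If $\Gamma_\sigma$ also has an edge of type~$2$ in $B$, then there are four levels that lie mostly in the two sides alternately. Remove the intersections of $\phi_x(\Sig)$ with these levels by surgery. Each of the three products between them then contains a component that separates its ends. Such a component maps to $F$ with degree one, so its genus is at least $g$. Hence $g+k\ge3g$, a contradiction. So all edges of type~$2$ in $\Gamma_\sigma$ lie on the same side of $\Sig$.
\end{proof}

\section{A presentation of the isotopy subgroup}\label{sec:presentation}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sub:main}

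We use the standard passage from an action to a presentation; compare Brown \cite{Br84}. Let $\tau$ be as in Lemma~\ref{lem:action}. The exponents $e,e_i,e_i'$ below lie in $\{0,1\}$. If $k<g$, they are all $0$ and $\tau$ is omitted.

By Lemma~\ref{lem:action}, the neighbors of $v^-$ are the vertices $y\tau^ev^+$ with $y\in G^+$, and the neighbors of $v^+$ are the vertices $x\tau^{-e}v^-$ with $x\in G^-$. In both cases the edge has type $e+1$. So an edge path of length $2n$ from $v^-$ is described by a word
\[w=y_1\tau^{e_1}x_1\tau^{-e_1'}\cdots y_n\tau^{e_n}x_n\tau^{-e_n'}\qquad(x_i\in G^-,\ y_i\in G^+),\]
and it ends at $wv^-$. If the path is closed, then $w$ represents some $y\in G^+$. In that case $y^{-1}w$ is a word of the same form that is trivial in $G$, and we call it a \emph{relator} of the path.

Let $\widehat G$ be the quotient of $G^-*G^+*\mathbb{Z}$, or of $G^-*G^+$ if $k<g$, by the relators of
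\begin{itemize}
\item the closed paths of length $2$ at $v^-$, and
\item the cycles through $v^-$ that are listed in Theorem~\ref{thm:graph}, using the restricted list if $k<2g$.
\end{itemize}
There is a natural homomorphism $\widehat G\to G$, so $G^-$ and $G^+$ embed in $\widehat G$. Form the graph $\widehat\Gamma$ with vertex set $\widehat G/G^+\sqcup\widehat G/G^-$ and with an edge from $\gamma G^+$ to $\gamma\tau^eG^-$ for all $\gamma$ and $e$. It is connected. It maps equivariantly to $\Gamma$, with $G^+\mapsto v^-$ and $G^-\mapsto v^+$.

This map is surjective on the link of each vertex, and the relators of the paths of length $2$ make it injective there. So it is a covering. The other relators, together with equivariance, show that every lift of every listed cycle is closed. By Theorem~\ref{thm:graph} the covering is an isomorphism. Thus $\widehat G/G^+\to G/G^+$ is a bijection, and $\widehat G\to G$ is an isomorphism.

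If $k<g$, every relator used has the form $y_1x_1y_2x_2$, with some letters possibly trivial, and can be rewritten as $xy=y'x'$. If $k\ge g$, every relator used has $n\le3$ and at most two letters $\tau^{\pm1}$. Adding further relations that hold in $G$ does not change the group. This proves Theorem~\ref{thm:main}. \qed

\subsection{Proof of Corollary~\ref{cor:range}}

We begin with (2). The case $k<g$ follows from Theorem~\ref{thm:main}. For $k\ge g$, the quotient is generated by $\tau$, and its relations are given by the exponent sums of $\tau$ in the relators of Section~\ref{sub:main}. The exponent sum counts the edges of type~$2$ in the path, with weight $+1$ or $-1$ according as the edge is crossed from its end of sign $-$ or from its end of sign $+$.

A closed path that crosses edges of type~$2$ exactly twice passes once from a direct vertex to a reversed one, and once back. The end of sign $-$ of such an edge is direct if the edge lies in $A$, and reversed if it lies in $B$. So the exponent sum is $0$ if the two edges lie on the same side, and $\pm2$ otherwise. If $k<2g$, all the sums vanish and the quotient is infinite cyclic.

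Let $k\ge2g$. Take three levels, join the first to the second and the second to the third by vertical tubes over disjoint disks, and stabilize in small balls to genus $g+k$. The result is a Heegaard surface of type~$1$ in $F\times[-1/2,1/2]$. By Theorem~\ref{thm:standard} it is $\phi(\Sig)$ for some $\phi\in\cD$. There are four levels that lie mostly in $\phi(A^\circ)$ and $\phi(B^\circ)$ alternately. Proposition~\ref{prop:cores}, applied to these two handlebodies and four levels, gives a $4$-cycle $\alpha^-\alpha^+\beta^-\beta^+$ with an edge of type~$2$ on each side of $\Sig$. Hence $\tau^2$ dies in the quotient, which therefore has order two. This proves (2), and also the statement on surjectivity in (1).

The coset graph of $G^-$ and $G^+$ in the group they generate is the component of $v^-$ in the graph formed by the edges of type~$1$. So the map in (1) is injective exactly when this component is a tree.

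\step{Case 1: $k\ge2$.}
Let $D_i\subset A$ and $E_i\subset B$, for $1\le i\le k$, be the stabilizing pairs of disks. Let $D_1'$ be a band sum of $D_1$ with a nonseparating meridian disk of $V^-$. Choose the meridian and the interior of the band to miss all the $\partial D_i$ and $\partial E_i$. Construct $E_2'$ in the same way from $E_2$ and a meridian disk of $V^+$.

Cutting $A$ along $D_1,\dots,D_k$ gives $N^-$ up to isotopy, and replacing $D_1$ by $D_1'$ gives a second core. The two cores are not isotopic in $A$, since $D_1'$ has nonzero algebraic intersection with a loop in $N^-$. We get two cores of $B$ in the same way.

For each of the four pairs of cores, the $i$-th disk in $A$ meets the $j$-th disk in $B$ in $\delta_{ij}$ points, except possibly when $(i,j)=(1,2)$. So the handles between the two cores cancel in pairs, and the region between them is a product. Starting from $(N^-,N^+)$ and changing one core at a time, we see that all four pairs are standard. They form a $4$-cycle through $v^-$, so the map is not injective.

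\step{Case 2: $k=1$.}
By Theorem~\ref{thm:graph} it suffices to show that $\Gamma$ has no $4$-cycle. The complement of a vertex core in its side of $\Sig$ has a unique nonseparating disk, and this disk determines the core. By Lemma~\ref{lem:action}, the disks of adjacent vertices meet in one point. So a $4$-cycle gives nonisotopic disks $D,D'\subset A$ and nonisotopic disks $E,E'\subset B$ such that each of $D,D'$ meets each of $E,E'$ once. We may assume that $(D,E)$ is the stabilizing pair, that the four boundaries are in pairwise minimal position, and that $D\cap D'$ and $E\cap E'$ consist of arcs.

Collapsing $\partial D\cup\partial E$ to a point $p$ turns $\Sig$ into $F$. It sends loops that are null-homotopic in $A$ or $B$ to loops that are null-homotopic in $V^-$ or $V^+$, respectively. We claim that the image of $\partial D'$ contains a meridian of $V^-$.

If $D'$ misses $D$, the whole image is a simple loop that is null-homotopic in $V^-$. Were it inessential, $\partial D'$ could be isotoped into the punctured torus around $\partial D\cup\partial E$, where it would be parallel to $\partial D$. So it is a meridian.

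If $D'$ meets $D$, then $D'$ has at least two outermost subdisks. One of them meets $\Sig$ in an arc $\omega$ that misses $\partial E$. The image of $\omega$ is a simple loop that is null-homotopic in $V^-$. Cut $\Sig$ along $\partial D$, and denote the two boundary circles by $\partial_1$ and $\partial_2$, with both ends of $\omega$ on $\partial_1$. If the loop were inessential, then $\omega$ would cut off either a disk or an annulus containing $\partial_2$. A disk contradicts minimal position. With an annulus, every arc of $\partial D'$ leaving $\partial_2$ would end on $\partial_1$. Then $\partial_1$ would carry more endpoints than $\partial_2$, which is impossible. This proves the claim.

In the same way, the image of $\partial E'$ contains a meridian of $V^+$. The two meridians meet only at $p$ and at most one other point. Such curves do not fill a closed surface of genus at least $2$. Hence $d(F)\le2$, a contradiction. \qed

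\begin{thebibliography}{99}

\bibitem{BS05} D.~Bachman and S.~Schleimer, \emph{Distance and bridge position}, Pacific J. Math. \textbf{219} (2005), 221--235.

\bibitem{Br84} K.~S. Brown, \emph{Presentations for groups acting on simply-connected complexes}, J. Pure Appl. Algebra \textbf{32} (1984), 1--10.

\bibitem{CG87} A.~J. Casson and C.~McA. Gordon, \emph{Reducing Heegaard splittings}, Topology Appl. \textbf{27} (1987), 275--283.

\bibitem{FS20} M.~Freedman and M.~Scharlemann, \emph{Uniqueness in Haken's theorem}, arXiv:2004.07385.

\bibitem{Ga01} D.~Gabai, \emph{The Smale conjecture for hyperbolic $3$-manifolds}, J. Differential Geom. \textbf{58} (2001), 113--149.

\bibitem{Har02} K.~Hartshorn, \emph{Heegaard splittings of Haken manifolds have bounded distance}, Pacific J. Math. \textbf{204} (2002), 61--75.

\bibitem{HTT09} J.~Hass, A.~Thompson and W.~Thurston, \emph{Stabilization of Heegaard splittings}, Geom. Topol. \textbf{13} (2009), 2029--2050.

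\bibitem{Hat76} A.~Hatcher, \emph{Homeomorphisms of sufficiently large $P^2$-irreducible $3$-manifolds}, Topology \textbf{15} (1976), 343--347.

\bibitem{He01} J.~Hempel, \emph{$3$-manifolds as viewed from the curve complex}, Topology \textbf{40} (2001), 631--657.

\bibitem{Ig22} D.~Iguchi, \emph{Finite presentations of the mapping class groups of once-stabilized Heegaard splittings}, arXiv:2203.14059.

\bibitem{Jo08} J.~Johnson, \emph{Flipping and stabilizing Heegaard splittings}, arXiv:0805.4422.

\bibitem{Jo10} J.~Johnson, \emph{Bounding the stable genera of Heegaard splittings from below}, J. Topol. \textbf{3} (2010), 668--690.

\bibitem{Jo10m} J.~Johnson, \emph{Mapping class groups of medium distance Heegaard splittings}, Proc. Amer. Math. Soc. \textbf{138} (2010), 4529--4535.

\bibitem{Jo11} J.~Johnson, \emph{Mapping class groups of once-stabilized Heegaard splittings}, arXiv:1108.5302.

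\bibitem{JM13} J.~Johnson and D.~McCullough, \emph{The space of Heegaard splittings}, J. Reine Angew. Math. \textbf{679} (2013), 155--179.

\bibitem{Sc24} M.~Scharlemann, \emph{A strong Haken theorem}, Algebr. Geom. Topol. \textbf{24} (2024), 717--753; arXiv:2003.08523.

\bibitem{ST93} M.~Scharlemann and A.~Thompson, \emph{Heegaard splittings of $(\mathrm{surface})\times I$ are standard}, Math. Ann. \textbf{295} (1993), 549--564.

\bibitem{ST06} M.~Scharlemann and M.~Tomova, \emph{Alternate Heegaard genus bounds distance}, Geom. Topol. \textbf{10} (2006), 593--617.

\bibitem{Wa68} F.~Waldhausen, \emph{On irreducible $3$-manifolds which are sufficiently large}, Ann. of Math. (2) \textbf{87} (1968), 56--88.

\end{thebibliography}

\end{document}
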